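\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\langle#1\rangle}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Landau damping near the Poisson equilibrium]{A short proof of nonlinear Landau damping near the Poisson equilibrium in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Ionescu, Pausader, Wang and Widmayer on the asymptotic stability of the Poisson equilibrium for the Vlasov--Poisson system in $\R^3$. The hypotheses are the original ones: the perturbation has one derivative, has no spatial moments, and need not be neutral.

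The argument also shows that the oscillatory part of the electric field can be taken to be an explicit linear function of the initial density, and it improves the rate of scattering from $t^{-1/2}$ to $t^{-1+\delta}$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

When the electrons of a plasma are displaced relative to the ions, the resulting electric field pulls them back and they oscillate at the plasma frequency. Landau \cite{Lan} discovered that these oscillations can die out in the absence of collisions. In the whole space the damping becomes arbitrarily weak at long wavelengths, and it is a delicate question whether it survives the nonlinear effects.

We consider electrons in $\R^3$ moving through a fixed uniform background of ions. Write their distribution as $M_0(v)+f(x,v,t)$, where $M_0$ is a homogeneous equilibrium. In units in which the plasma frequency is $1$, the perturbation solves the Vlasov--Poisson system
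\begin{equation}\label{VP}
\begin{gathered}
(\partial_t+v\cdot\nabla_x+E\cdot\nabla_v)f=-E\cdot\nabla_vM_0,\qquad f|_{t=0}=f_0,\\
E=\nabla_x\phi,\qquad \Delta_x\phi=\rho:=\int_{\R^3}f\,dv.
\end{gathered}
\end{equation}

\subsection{Main result}
Throughout, $M_0$ is the Poisson equilibrium,
\begin{equation*}
M_0(v)=\frac{1}{\pi^2(1+|v|^2)^2},\qquad \widehat{M_0}(\xi)=e^{-|\xi|},
\end{equation*}
and $\rho_0:=\int f_0\,dv$, $j_0:=\int vf_0\,dv$ are the initial density and current.

\begin{theorem}\label{main}
For every $\delta\in(0,1/2]$ there is $\bar\eps>0$ with the following property. Let $f_0\in C^1(\R^6)$ satisfy
\begin{equation}\label{init}
\sum_{|\alpha|+|\beta|\le1}\Big(\|\ip{v}^{4.5}\partial_x^\alpha\partial_v^\beta f_0\|_{L^\infty_xL^\infty_v}+\|\ip{v}^{4.5}\partial_x^\alpha\partial_v^\beta f_0\|_{L^1_xL^\infty_v}\Big)\le\eps_0\le\bar\eps.
\end{equation}
Then \eqref{VP} has a unique global solution $f\in C^1(\R^6\times[0,\infty))$ whose field belongs to $L^\infty_{loc}([0,\infty);L^2\cap L^\infty)$. There is $f_\infty\in L^\infty(\R^6)$ such that
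\begin{equation}\label{scat}
\|f(x,v,t)-f_\infty(x-tv,v)\|_{L^\infty_{x,v}}\lesssim\eps_0\ip{t}^{-1+\delta}.
\end{equation}
Moreover, with $E^{osc}(t):=\nabla\Delta^{-1}e^{-t|\nabla|}\rho_0$,
\begin{equation}\label{decomp}
\begin{gathered}
E(t)=E^{stat}(t)+\Re\big(e^{-it}E^{osc}(t)\big),\\
\ip{t}^{1-\delta}\|E^{stat}(t)\|_{L^\infty}+\|E^{osc}(t)\|_{L^\infty}\lesssim\eps_0\ip{t}^{-2}.
\end{gathered}
\end{equation}
\end{theorem}

\begin{remark}
(1) The case $\delta=10^{-4}$ contains \cite[Theorem 1.1]{IPWW}. There the rate in \eqref{scat} is $\ip{t}^{-1/2}$, and $E^{osc}$ depends nonlinearly on $f_0$ and is bounded by $\eps_0\ip{t}^{-2+\delta}$.

(2) The condition on $E$ is the boundary condition for $\phi$ at infinity, and the solutions constructed in \cite{IPWW} satisfy it. Some such condition is needed for uniqueness: if $u(0)=0$, then $f=M_0(v-u(t))-M_0(v)$, $\phi=u'(t)\cdot x$ solves \eqref{VP} with zero data.
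\end{remark}

\subsection{Prior works}

\subsubsection{Confined and screened plasmas}
On the torus, nonlinear Landau damping is due to Mouhot and Villani \cite{MV}. In the whole space with a screened interaction it is due to Bedrossian, Masmoudi and Mouhot \cite{BMM1}. Han-Kwan, Nguyen and Rousset \cite{HNR1} gave a Lagrangian proof in the screened case, which was sharpened in \cite{HNX}. We use their device of straightening the characteristics by a change of the velocity variable. The Jacobian bound behind it goes back to Bardos and Degond \cite{BD}.

\subsubsection{The unscreened problem}
Without screening, the linearized field contains slowly decaying oscillations \cite{BMM2,HNR2}. The first nonlinear result is that of Ionescu, Pausader, Wang and Widmayer \cite{IPWW}. Their proof localizes dyadically in frequency, velocity and time, and combines normal forms with a family of trilinear estimates.

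The work closest to ours is that of Nguyen, Wei and Zhang \cite{NWZ}. They found a much shorter proof under stronger hypotheses: $\iint f_0\,dxdv=0$, and $f_0$ and its derivatives up to order two are $O(\ip{x,v}^{-10})$. Neutrality removes the slowest part of the field, which then decays almost like $t^{-3}$. The idea of expressing the field through three velocity moments and the Maxwell stress is theirs, and it is our starting point.

Ionescu and Nguyen \cite{IN} used the same formulation for neutral perturbations in two dimensions. They combine it with integration by parts in time, and with the gain of a factor $\ip{v}^{-1}$ when a decaying field is integrated along a fast trajectory. Both ideas appear in Lemma \ref{osc} below, the first of them already in \cite{IPWW}. The Maxwellian is the subject of the recent preprint \cite{Max}; we have not seen its full text and make no comparison with it.

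No estimate from these papers is used below.

\subsection{Main ideas}

\subsubsection{The field in terms of the moments}
Subtract from $f$ its linear response to $E$, and let $R$ collect the moments of order at most two of what remains. Then $E$ is an explicit function of the data plus
\[
\int_0^t\sin(t-s)\,K_4(t-s)*R(s)\,ds,\qquad |K_4(x,t)|\lesssim(t+|x|)^{-4}.
\]
In \cite{NWZ,IN} this formula is used at low frequencies. Since the sine vanishes at $s=t$, the kernel is bounded by $\ip{t-s}^{-1}$ times the Poisson kernel. We can therefore use the formula at all frequencies, and the solution is never decomposed in frequency or in velocity.

\subsubsection{Weights adapted to the data}
Under \eqref{init} the data have no pointwise rate of decay in $x$. We prove pointwise estimates nevertheless, with the weights $w_a=(t+|\cdot|)^{-a}*\mu$, where $\mu(x)$ is a majorant of $f_0$. These weights reproduce themselves under the Poisson semigroup and under velocity averaging, and H\"older's inequality controls their products. A single convolution lemma, Lemma \ref{weights}, then handles all the velocity averages.

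\subsubsection{The nonlinear estimate}
The field is of size $w_2$. After straightening, the nonlinear part of $R$ is a product of the field and the deviation of the characteristics from straight lines. One integration by parts in time shows that this deviation is bounded by a power of $\ip{v}w_1$, so it decays in space as well as in time. This extra decay replaces neutrality, and it also makes up for the slow decay of $M_0$ in $v$. Only first derivatives of $E$ and of the flow occur. Finally, we obtain $R$ as a fixed point on the whole time interval $[0,\infty)$, so no local theory or continuation argument is needed.

\subsection{Organization}
Section \ref{setup} reformulates the system and states the main estimate, Proposition \ref{boot}. Section \ref{prelim} contains the bounds on the weights, the field and the characteristics. Proposition \ref{boot} is proved in Section \ref{moments}, and Theorem \ref{main} in Section \ref{final}.

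\section{Dynamics of the density and the fixed point setup}\label{setup}

Call a vector field $E$ \emph{admissible} if it is curl-free, and $E$ and $\nabla_xE$ are continuous on $\R^3\times[0,\infty)$ and bounded in $L^2_x\cap L^\infty_x$ uniformly in $t$. We do not yet impose the Poisson equation. The characteristics $(X,V)(s)=(X,V)(x,v,s,t)$ of an admissible field are defined by
\[
X'(s)=V(s),\qquad V'(s)=E(X(s),s),\qquad (X,V)(t)=(x,v).
\]
They are $C^1$ in all variables, and the first line of \eqref{VP} has the $C^1$ solution
\begin{equation}\label{deff}
f(x,v,t):=f_0(X(0),V(0))+M_0(V(0))-M_0(v).
\end{equation}
Put $H(x,v,s):=E(x,s)\cdot\nabla M_0(v)$ and remove the linear response:
\begin{equation}\label{defF}
F(x,v,t):=f(x,v,t)+\int_0^tH(x-(t-s)v,v,s)\,ds.
\end{equation}
Then
\begin{equation}\label{eqF}
(\partial_t+v\cdot\nabla_x)F=-E\cdot\nabla_vf,\qquad F|_{t=0}=f_0.
\end{equation}

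\subsection{Solving the density equation}
Following \cite{NWZ}, let $\mathcal M[E]:=(n,j,\Sigma)$, where
\begin{equation}\label{defM}
n:=\int F\,dv,\qquad j:=\int vF\,dv,\qquad \Sigma:=\int v\otimes v\,F\,dv-E\otimes E+\tfrac12|E|^2I.
\end{equation}
For an arbitrary triple $R=(n,j,\Sigma)$ put
\[
LR:=-\Delta n-2|\nabla|\dv j+\dv\dv\Sigma,\qquad D:=\partial_t+|\nabla|.
\]
The problem
\begin{equation}\label{eqq}
D^2q+q=LR,\qquad q(0)=\rho_0,\qquad Dq(0)=|\nabla|\rho_0-\dv j_0
\end{equation}
is a forced harmonic oscillator for $e^{t|\xi|}\widehat q(\xi,t)$. Solving it, we find that $\mathcal E[R]:=\nabla\Delta^{-1}q$ is given by
\begin{equation}\label{defE}
\mathcal E[R](t)=\cos t\,K_2(t)*\rho_0+\sin t\,K_3(t)*(\rho_0,j_0)+\int_0^t\sin(t-s)K_4(t-s)*R(s)\,ds.
\end{equation}
Here $K_2(t)$, $K_3(t)$, $K_4(t)$ are the convolution kernels of $\nabla\Delta^{-1}e^{-t|\nabla|}$ composed with the identity, with $(|\nabla|,-\dv)$, and with $L$, respectively.

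\begin{lemma}\label{gauss}
Let $E$ be admissible, and assume that $\int\ip{v}^2|F|\,dv\in L^1_{loc}([0,\infty);L^2_x)$. If $E=\mathcal E[\mathcal M[E]]$, then $\dv E=\rho$, so that $f$ solves \eqref{VP}.
\end{lemma}

\begin{proof}
Let $R=(n,j,\Sigma)=\mathcal M[E]$, $q=\dv E$ and $u=\rho-q$. Integration by parts in $v$ gives
\[
\int H(x-\lambda v,v,s)\,dv=\lambda\int q(x-\lambda v,s)M_0(v)\,dv=\lambda e^{-\lambda|\nabla|}q(x,s).
\]
Hence, by \eqref{defF},
\begin{equation}\label{volterra}
n(t)=\rho(t)+\int_0^t(t-s)e^{-(t-s)|\nabla|}q(s)\,ds.
\end{equation}
Next multiply \eqref{eqF} by $1$ and by $v$, and integrate against a cutoff in $v$. The cutoff can be removed, by the assumption on $F$ and because \eqref{deff} gives $|f|\lesssim\ip{v}^{-4.5}$ on bounded time intervals. Since $E$ is curl-free, $\dv(E\otimes E-\frac12|E|^2I)=qE$. We obtain, in the sense of distributions,
\begin{equation}\label{cons}
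\partial_tn+\dv j=0,\qquad \partial_tj+\dv\Sigma=uE,\qquad (n,j)(0)=(\rho_0,j_0).
\end{equation}
The functions $n,j,\Sigma,\rho,q$ all lie in $L^1_{loc}([0,\infty);L^2_x)$, so after a Fourier transform in $x$ these are ordinary differential equations for almost every $\xi$. By \eqref{volterra} and \eqref{cons},
\[
D^2\rho+q=D^2n=LR-\dv(uE),\qquad \rho(0)=\rho_0,\qquad D\rho(0)=|\nabla|\rho_0-\dv j_0.
\]
By hypothesis $q$ solves \eqref{eqq}. Subtracting, $D^2u=-\dv(uE)$ with zero initial data, that is,
\[
u(t)=-\int_0^t(t-s)e^{-(t-s)|\nabla|}\dv(uE)(s)\,ds.
\]
As $\lambda|\xi|e^{-\lambda|\xi|}\le1$, this gives $\|u(t)\|_{L^2}\le\int_0^t\|E(s)\|_{L^\infty}\|u(s)\|_{L^2}\,ds$. Thus $u=0$.
\end{proof}

\subsection{Weights and the main proposition}
Fix the exponents
\[
b:=1-\delta/2,\qquad \eta:=\delta/4,\qquad \theta:=b+\eta,\qquad\text{so that}\quad 3/4\le b<\theta<1.
\]
Implicit constants may depend on $\delta$. Define
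\[
\mu(x):=\eps_0^{-1}\sup_v\,\ip{v}^{4.5}\sum_{|\alpha|+|\beta|\le1}|\partial_x^\alpha\partial_v^\beta f_0(x,v)|,\qquad
w_a(x,t):=\int_{\R^3}\frac{\mu(y)\,dy}{(t+|x-y|)^a}.
\]
By \eqref{init}, $\|\mu\|_{L^1}+\|\mu\|_{L^\infty}\le1$, and $(\rho_0,j_0)$ and its gradient are $O(\eps_0\mu)$. Let
\[
\Omega:=t^{-b}w_2+t^{-1/2}w_{5/2},
\]
and let $\mathcal B(\eps)$ be the set of triples $R$ on $\R^3\times(0,\infty)$ such that
\[
|R|\le\eps\Omega\qquad\text{and}\qquad\ip{t}|\nabla_xR|\le\eps\Omega\qquad\text{almost everywhere.}
\]

\begin{proposition}\label{boot}
There is $C_0\ge1$ such that the following holds if $\eps_0\le\eps_1$ and $\eps_1$ is small enough, depending only on $\delta$. For every $R\in\mathcal B(\eps_1)$, the field $E=\mathcal E[R]$ is admissible, $\int\ip{v}^2|F|\,dv\in L^1_{loc}([0,\infty);L^2_x)$, and
\[
\mathcal M[E]\in\mathcal B\big(C_0(\eps_0+\eps_1^2)\big).
\]
\end{proposition}

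\section{Preliminary estimates}\label{prelim}

In this section and the next, $R\in\mathcal B(\eps_1)$ and $E=\mathcal E[R]$ are as in Proposition \ref{boot}.

\subsection{Bounds on the weights}
Let $P_\lambda(x):=\lambda^{-3}M_0(x/\lambda)\approx\lambda(\lambda+|x|)^{-4}$ denote the Poisson kernel.

\begin{lemma}\label{weights}
(i) If $0<a<3$ then $w_a\lesssim\ip{t}^{-a}$, and if $3/2<a<3$ then $\|w_a(t)\|_{L^2}\lesssim1$. If $a\ge1$ and $c\ge0$, then
\begin{equation}\label{prod}
w_{a+c}\le t^{-c}w_a,\qquad w_aw_1^c\le w_{a+c}.
\end{equation}

(ii) If $0<c<a<3$, $\lambda>0$ and $s\ge0$, then
\begin{align}
\int\mu(x-\lambda v)\ip{v}^{c-3}\,dv&\lesssim\lambda^{-c}w_{3-c}(x,\lambda),\label{conv0}\\
\int w_a(x-\lambda v,s)\ip{v}^{c-3}\,dv&\lesssim\lambda^{-c}w_{a-c}(x,s+\lambda),\label{conv1}\\
(P_\lambda*w_a(s))(x)&\lesssim w_a(x,s+\lambda).\label{conv2}
\end{align}
\end{lemma}

\begin{proof}
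(i) The first inequality in \eqref{prod} is clear, and $w_a\le t^{-a}$. Also $w_a\le|x|^{-a}*\mu$, where $|x|^{-a}\in L^1+L^\infty$ if $0<a<3$ and $|x|^{-a}\in L^1+L^2$ if $3/2<a<3$. This gives the first two claims. Since $\|\mu\|_{L^1}\le1$, H\"older's inequality gives $w_a\le w_{a+c}^{a/(a+c)}$ and $w_1\le w_{a+c}^{1/(a+c)}$, and \eqref{prod} follows.

(ii) With $z=\lambda v$ we have $\ip{v}^{c-3}dv\approx\lambda^{-c}(\lambda+|z|)^{c-3}dz$, which gives \eqref{conv0}. For the other two bounds, by translation and superposition it suffices to estimate
\[
\mathcal I:=\int(s+|x-z|)^{-a}(\lambda+|z|)^{c-3}\,dz
\]
in terms of $r:=s+\lambda+|x|$, where $c=-1$ corresponds to \eqref{conv2}. The larger of $s+|x-z|$ and $\lambda+|z|$ is at least $\max\{r/2,|x-z|,|z|\}$. Hence
\[
\mathcal I\lesssim\int|y|^{-a}(r+|y|)^{c-3}\,dy+\int(r+|z|)^{-a}(\lambda+|z|)^{c-3}\,dz.
\]
The first integral is $O(r^{c-a})$. The second is $O(r^{c-a})$ if $0<c<a$, and $O(\lambda^{-1}r^{-a})$ if $c=-1$. So $\mathcal I\lesssim r^{c-a}$ in the first case, and $\lambda\mathcal I\lesssim r^{-a}$ in the second.
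\end{proof}

\subsection{Bounds on the electric field}
For $a\in\{2,3,4\}$, the Fourier transform of $K_a(t)$ is $e^{-t|\xi|}$ times a symbol that is homogeneous of degree $a-3$ and smooth for $\xi\ne0$. Therefore
\begin{equation}\label{kernel}
|\nabla_{x,t}^lK_a(x,t)|\lesssim(t+|x|)^{-a-l},\qquad l\ge0.
\end{equation}
Indeed, by integration by parts the frequencies $|\xi|\approx2^k$ contribute $O\big(2^{k(a+l)}(1+2^k(t+|x|))^{-a-l-1}\big)$, and one sums over $k\in\mathbb Z$.

Let $\chi$ be a smooth function with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. We write
\[
E=\Re(e^{-it}A)+B,\qquad A=A_0+A_1,
\]
where
\begin{align*}
A_0(t)&:=\chi(t)\big[K_2(t)*\rho_0+iK_3(t)*(\rho_0,j_0)\big],\\
A_1(t)&:=i\int_0^te^{is}\chi(t-s)K_4(t-s)*R(s)\,ds.
\end{align*}
Thus $B$ is the right-hand side of \eqref{defE} with each $K_a$ replaced by $(1-\chi)K_a$.

\begin{lemma}\label{field}
The field $E$ is admissible, and for $k\in\{0,1\}$,
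\begin{equation}\label{AB}
|\nabla^k_xA|\lesssim\eps_1\one_{t\ge1}\ip{t}^{-k}w_2,\qquad
|\nabla_x^k\nabla_{x,t}A|+|\nabla_x^kB|\lesssim\eps_1\ip{t}^{-k-b}w_2.
\end{equation}
Moreover,
\begin{align}
|E|+\ip{t}|\nabla_xE|&\lesssim\eps_1w_2,\label{E1}\\
|\nabla_xE|&\lesssim\eps_1\big(t^{-1+\eta}w_{2+\eta}+\ip{t}^{-3/2}w_2\big),\label{E2}\\
|E-\cos t\,K_2(t)*\rho_0|&\lesssim\eps_1\ip{t}^{-b}\ln(2+t)\,w_2.\label{E3}
\end{align}
\end{lemma}

\begin{proof}
Consider first the terms that contain the data. In $A_0$ we put all derivatives on the kernels, and \eqref{kernel} gives
\begin{equation}\label{A0}
|\nabla_x^kA_0|+t|\nabla_x^k\nabla_{x,t}A_0|\lesssim\eps_0\one_{t\ge1}w_{2+k}.
\end{equation}
The data terms in $B$ vanish for $t\ge2$. There we put $\nabla_x^k$ on the data and use $|K_2|+|\sin t||K_3|\lesssim(t+|x|)^{-2}$, which gives the bound $\eps_0w_2$.

For the terms that contain $R$, \eqref{kernel} gives
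\[
|\nabla_{x,t}^l(\chi K_4)(\lambda)|\lesssim\ip{\lambda}^{-1-l}P_\lambda,\qquad
|(1-\chi(\lambda))\sin\lambda\,K_4(\lambda)|\lesssim\one_{\lambda\le2}P_\lambda.
\]
By \eqref{conv2} and $w_{5/2}\le t^{-1/2}w_2$,
\[
P_{t-s}*\Omega(s)\lesssim\big(s^{-b}+(st)^{-1/2}\big)w_2(t).
\]
When $k=1$, we put $\nabla_x$ on the kernel in the part $s\le t/2$ of $A_1$, and on $R$ in the rest of $A_1$ and in $B$. In each case this gains a factor $\ip{t}^{-1}$. Finally,
\[
\int_0^t\ip{t-s}^{-1-l}\big(s^{-b}+(st)^{-1/2}\big)\,ds\lesssim
\begin{cases}\ip{t}^{-b}\ln(2+t),&l=0,\\ \ip{t}^{-b},&l=1.\end{cases}
\]
Therefore
\begin{equation}\label{A1}
\begin{split}
|\nabla_x^kA_1|&\lesssim\eps_1\one_{t\ge1}\ip{t}^{-k-b}\ln(2+t)\,w_2,\\
|\nabla_x^k\nabla_{x,t}A_1|+|\nabla_x^kB|&\lesssim\eps_1\ip{t}^{-k-b}w_2.
\end{split}
\end{equation}
The bounds \eqref{AB}--\eqref{E2} follow from \eqref{A0}, \eqref{A1} and the first inequality in \eqref{prod}. For \eqref{E3}, we bound the integral in \eqref{defE} as above with $l=0$, and use $|\sin t|w_3\lesssim\ip{t}^{-1}w_2$.

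The field is curl-free by construction, and \eqref{E1} gives the bounds in $L^2\cap L^\infty$. It remains to check that each term in \eqref{defE} is continuous, together with its gradient. The first is the Poisson extension of the bounded $C^1$ function $\nabla\Delta^{-1}\rho_0$, times $\cos t$. The second is smooth for $t>0$, and it and its gradient are $O(tw_3)=O(t^{1/2})$ as $t\to0$. In the third, $\sin\lambda\,K_4(\lambda)$ is bounded and continuous in $L^1_x$ for $\lambda>0$, while $R,\nabla_xR\in L^1_{loc}([0,\infty);L^\infty_x)$.
\end{proof}

\subsection{Bounds on the characteristics}
Fix $x,v\in\R^3$ and $0\le s\le t$. By \eqref{E1},
\begin{equation}\label{crude}
\|E(\tau)\|_{L^\infty}+\ip{\tau}\|\nabla_xE(\tau)\|_{L^\infty}\lesssim\eps_1\ip{\tau}^{-2},
\end{equation}
so $|V(\tau)-v|\le1/2$ for all $\tau\in[0,t]$. The deviation from the free flow will be measured by
\begin{equation}\label{defom}
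m:=\ip{v}\,w_1(X(s),s),\qquad \omega(\tau):=\ip{\tau}^{-b}\min\{\ip{\tau}^{-1},m\}.
\end{equation}
The function $\omega$ is nonincreasing and at most $1$. Since $0<b<1$,
\begin{equation}\label{intom}
\int_\tau^\infty\ip{\sigma}^{-1}\omega(\sigma)\,d\sigma\lesssim\omega(\tau),\qquad \int_0^\infty\omega(\sigma)\,d\sigma\lesssim\min\{1,m^b\}.
\end{equation}

The next lemma is the only estimate in which the oscillation of the field is used.

\begin{lemma}\label{osc}
For $\tau\in[s,t]$ and $k\in\{0,1\}$,
\[
\Big|\int_\tau^t(\nabla_x^kE)(X(\sigma),\sigma)\,d\sigma\Big|\lesssim\eps_1\ip{\tau}^{-k}\omega(\tau).
\]
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{line}
\sup_{\sigma\in[\tau,t]}w_1(X(\sigma),\sigma)+\ip{v}\int_\tau^tw_2(X(\sigma),\sigma)\,d\sigma\lesssim\min\{\tau^{-1},m\}.
\end{equation}
Fix $y\in\R^3$, put $r(\sigma):=\sigma+|X(\sigma)-y|$, and let $d=r(\sigma_0)$ be the minimum of $r$ on $[\tau,t]$. Since $|V-v|\le1/2$, for $\sigma\in[\tau,t]$ we have
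\[
\ip{v}|\sigma-\sigma_0|\lesssim|\sigma-\sigma_0|+|X(\sigma)-X(\sigma_0)|\le r(\sigma)+r(\sigma_0)\le2r(\sigma).
\]
Thus $r(\sigma)\gtrsim d+\ip{v}|\sigma-\sigma_0|$, and
\[
\sup_{[\tau,t]}r^{-1}+\ip{v}\int_\tau^tr^{-2}\,d\sigma\lesssim d^{-1}.
\]
Now $d\ge\sigma_0\ge\tau$, and $r(s)\le d+(|v|+1)\sigma_0\lesssim\ip{v}d$. So $d^{-1}\lesssim\min\{\tau^{-1},\ip{v}r(s)^{-1}\}$, and \eqref{line} follows on integrating against $\mu(y)\,dy$.

Write $E=\Re(e^{-i\sigma}A)+B$ and integrate by parts in $\sigma$ in the first term. The integral in the lemma is then bounded by a constant times
\[
\sup_{\sigma\in[\tau,t]}|\nabla_x^kA|(X(\sigma),\sigma)+\int_\tau^t\big(\ip{v}|\nabla_{x,t}\nabla_x^kA|+|\nabla_x^kB|\big)(X(\sigma),\sigma)\,d\sigma.
\]
By \eqref{AB} and \eqref{prod}, $|\nabla_x^kA|\lesssim\eps_1\ip{\sigma}^{-k-1}w_1$. So \eqref{AB} and \eqref{line} give the bound $\eps_1\ip{\tau}^{-k-b}\min\{\tau^{-1},m\}$. This is the claim if $\tau\ge1$. If $\tau\le1$, we combine it with the bound $O(\eps_1)$ that follows from \eqref{crude}.
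\end{proof}

We differentiate the flow with the Galilean vector fields (compare \cite{Smu})
\[
Z_t:=(1+t)\nabla_x+\nabla_v,
\]
and we write $Z=Z_t$ when $t$ is the final time. For $s<t$ we also introduce the mean velocity
\[
\psi(v):=\frac{x-X(s)}{t-s}=\frac1{t-s}\int_s^tV(\tau)\,d\tau.
\]

\begin{lemma}\label{flow}
For $0\le s<t$ we have
\begin{align}
|V(s)-v|+|ZV(s)-I|+|\psi-v|+|\nabla_v\psi-I|&\lesssim\eps_1\omega(s),\label{flow1}\\
|ZX(s)-(1+s)I|&\lesssim\eps_1\min\{1,m^b\},\label{flow2}\\
|\nabla_vX(s)|+|\nabla_vV(s)|&\lesssim1+t.\label{flow3}
\end{align}
\end{lemma}

\begin{proof}
Lemma \ref{osc} with $k=0$ gives $|V(\tau)-v|\lesssim\eps_1\omega(s)$ on $[s,t]$. This bounds $V(s)-v$ and $\psi-v$. Let
\[
N(\tau):=(\nabla_xE)(X(\tau),\tau),\qquad\Gamma(\tau):=\int_\tau^tN(\sigma)\,d\sigma,
\]
so that $|\Gamma(\tau)|\lesssim\eps_1\ip{\tau}^{-1}\omega(\tau)$ on $[s,t]$ by Lemma \ref{osc}. Both $J=ZX$ and $J=\nabla_vX$ solve $J''=NJ$ with $J'(t)=I$.

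\textbf{Step 1.} Let $J=ZX$, so that $J(t)=(1+t)I$ and $J'=ZV$. Integration by parts gives
\[
J'(\tau)-I=-\int_\tau^tNJ\,d\sigma=-\Gamma(\tau)J(\tau)-\int_\tau^t\Gamma J'\,d\sigma.
\]
Put $\ell:=\sup_{\tau\in[s,t]}\big(|J'(\tau)|+|J(\tau)|/(1+\tau)\big)$. By \eqref{intom},
\[
|J'(\tau)-I|\lesssim\eps_1\ell\,\omega(\tau),\qquad |J(\tau)-(1+\tau)I|\le\int_\tau^t|J'-I|\,d\sigma\lesssim\eps_1\ell\min\{1,m^b\}.
\]
Hence $\ell\lesssim1+\eps_1\ell$, so $\ell\lesssim1$. The bounds on $ZV(s)$ and $ZX(s)$ follow.

\textbf{Step 2.} Let $J=\nabla_vX$, so that $J(t)=0$ and
\begin{equation}\label{taylor}
J(\tau)+(t-\tau)I=\int_\tau^t(\sigma-\tau)NJ\,d\sigma.
\end{equation}
By \eqref{crude}, $\int_0^t\sigma|N|\,d\sigma\lesssim\eps_1$. Taking the supremum of $|J(\tau)|/(t-\tau)$ in \eqref{taylor}, we get $|J(\tau)|\lesssim t-\tau$. Then \eqref{crude} gives $|J'(\tau)|\lesssim1+(t-\tau)\ip{\tau}^{-2}$. This proves \eqref{flow3}, and it shows that $|\partial_\sigma[(\sigma-s)J(\sigma)]|\lesssim t-s$ on $[s,t]$. Integrating by parts in \eqref{taylor} with $\tau=s$, we conclude that
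\[
|\nabla_v\psi-I|=\frac1{t-s}\Big|\int_s^t\Gamma\,\partial_\sigma[(\sigma-s)J]\,d\sigma\Big|\lesssim\int_s^t|\Gamma|\,d\sigma\lesssim\eps_1\omega(s).\qedhere
\]
\end{proof}

By \eqref{flow1}, $v\mapsto\psi(v)-v$ is a contraction. So $\psi$ is a $C^1$ diffeomorphism of $\R^3$, with $\det\nabla_v\psi\approx1$ and $\ip{\psi}\approx\ip{v}$. Since $X(s)=x-(t-s)\psi$, for every function $g\ge0$ and every fixed $a\in\R$,
\begin{equation}\label{change}
\int g(X(s))\ip{v}^a\,dv\lesssim\int g(x-(t-s)v)\ip{v}^a\,dv.
\end{equation}
At $s=0$, Lemma \ref{flow} shows that $Z(X,V)(0)$ and $\nabla_x(X,V)(0)=(1+t)^{-1}(Z-\nabla_v)(X,V)(0)$ are bounded. Hence \eqref{deff} gives
\begin{equation}\label{lip}
|\nabla_xf|+|Zf|\lesssim\ip{v}^{-4.5}.
\end{equation}

\section{The contributions of the initial data and the reaction term}\label{moments}

In this section we prove Proposition \ref{boot}. Since $M_0(V(0))-M_0(v)=-\int_0^tH(X(s),V(s),s)\,ds$, we have
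\[
F=F_1-\int_0^tF_2(s)\,ds,
\]
where the data term and the reaction term are
\[
F_1:=f_0(X(0),V(0)),\qquad F_2(s):=H(X(s),V(s),s)-H(x-(t-s)v,v,s).
\]
Lemma \ref{flow} and \eqref{E1} give
\begin{equation}\label{abs}
\begin{split}
|F_1|+|ZF_1|&\lesssim\eps_0\ip{v}^{-4.5}\mu(X(0)),\\
|F_2(s)|+|ZF_2(s)|&\lesssim\eps_1\ip{v}^{-5}\big[w_2(X(s),s)+w_2(x-(t-s)v,s)\big].
\end{split}
\end{equation}
We apply \eqref{change}, then \eqref{conv0} with $c=3/4$ and \eqref{conv1} with $c=1/4$, and get
\begin{equation}\label{tail}
\int\ip{v}^{9/4}\Big(|F_1|+|ZF_1|+\int_0^t\big(|F_2(s)|+|ZF_2(s)|\big)\,ds\Big)dv\lesssim t^{-3/4}w_{9/4}+t^{3/4}w_{7/4}.
\end{equation}
By Lemma \ref{weights}(i), this proves that $\int\ip{v}^2|F|\,dv\in L^1_{loc}([0,\infty);L^2_x)$. It also shows that the integrals below converge absolutely. In particular, for any monomial $p(v)$ of degree at most two,
\begin{equation}\label{commute}
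(1+t)\nabla_x\int pF\,dv=\int p\,ZF\,dv+\int F\,\nabla p\,dv.
\end{equation}
So it suffices to bound the moments of $F$ and of $ZF$.

For the data term, \eqref{abs}, \eqref{change} and \eqref{conv0} with $c=1/2$ give
\begin{equation}\label{data}
\int\ip{v}^2\big(|F_1|+|ZF_1|\big)\,dv\lesssim\eps_0t^{-1/2}w_{5/2}.
\end{equation}
For the reaction term we have the following bound.

\begin{lemma}\label{reaction}
If $p$ is a monomial of degree at most two and $0<s<t$, then
\[
\Big|\int pF_2(s)\,dv\Big|+\Big|\int p\,ZF_2(s)\,dv\Big|\lesssim\eps_1^2\Big[\frac{s^{-1+\eta}}{(t-s)^{\theta}}+\frac{\ip{s}^{-3/2}}{(t-s)^{b}}\Big]w_2(x,t).
\]
\end{lemma}

\begin{proof}
We write $X=X(s)$ and $V=V(s)$, and suppress the time argument $s$ of $H$, $E$ and $w_a$. Note that $Z(x-(t-s)v)=(1+s)I$. By the chain rule, \eqref{flow1} and \eqref{flow2},
\[
ZF_2(s)=(Z_sH)(X,V)-(Z_sH)(x-(t-s)v,v)+Err,
\]
where
\[
|Err|\lesssim\eps_1\ip{v}^{-5}\big(m^b|\nabla_xE(X)|+\omega(s)|E(X)|\big).
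\]
Let $h$ be either $H$ or $Z_sH$. By \eqref{E1}, $|h|+|\nabla_vh|\lesssim\eps_1\ip{v}^{-5}w_2$. We substitute $\psi(v)$ for $v$ in the integral of the free term, which gives
\[
\int\big[h(X,V)-h(x-(t-s)v,v)\big]p(v)\,dv=\int\big[h(X,V)p(v)-h(X,\psi)p(\psi)\det\nabla_v\psi\big]\,dv.
\]
Both terms on the right are evaluated at the same point $X$. By \eqref{flow1} their difference is $O\big(\eps_1^2\,\omega(s)\ip{v}^{-3}w_2(X)\big)$. The left-hand side in the lemma is therefore bounded by a constant times
\[
\eps_1\int\ip{v}^{-3}\big(\eps_1\omega(s)w_2(X)+m^b|\nabla_xE(X)|\big)\,dv.
\]
Recall that $m=\ip{v}w_1(X)$ and $\theta=b+\eta$. By \eqref{defom}, $\omega(s)\le s^{-1+\eta}m^\theta$. Using also \eqref{E2} and the second inequality in \eqref{prod}, we bound the last expression by a constant times
\[
\eps_1^2\int\big(s^{-1+\eta}\ip{v}^{\theta-3}w_{2+\theta}(X)+\ip{s}^{-3/2}\ip{v}^{b-3}w_{2+b}(X)\big)\,dv.
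\]
Now apply \eqref{change}, and then \eqref{conv1} with $(a,c)=(2+\theta,\theta)$ and $(a,c)=(2+b,b)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{boot}]
Admissibility is part of Lemma \ref{field}, and the integrability of $F$ was shown in \eqref{tail}. Since $\theta-\eta=b$ and $b<\theta<1$,
\[
\int_0^t\Big[\frac{s^{-1+\eta}}{(t-s)^{\theta}}+\frac{\ip{s}^{-3/2}}{(t-s)^{b}}\Big]ds\lesssim t^{-b}.
\]
So \eqref{commute}, \eqref{data} and Lemma \ref{reaction} give
\[
\Big|\int pF\,dv\Big|+\ip{t}\Big|\nabla_x\int pF\,dv\Big|\lesssim\eps_0t^{-1/2}w_{5/2}+\eps_1^2t^{-b}w_2\le(\eps_0+\eps_1^2)\Omega.
\]
For the remaining terms in \eqref{defM}, \eqref{E1} gives $|E|^2+\ip{t}|E||\nabla_xE|\lesssim\eps_1^2w_2^2\lesssim\eps_1^2\ip{t}^{-2}w_2\le\eps_1^2\Omega$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{final}

Let $\eps_1:=2C_0\eps_0$, and take $\bar\eps$ so small that Proposition \ref{boot} applies and $2C_0\eps_1\le1$. Then $\mathcal T:=\mathcal M\circ\mathcal E$ maps $\mathcal B:=\mathcal B(\eps_1)$ into itself.

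\begin{proof}[Proof of global existence and of \eqref{decomp}]
We use the Schauder--Tychonoff theorem \cite[Theorem V.10.5]{DS}: a continuous map of a nonempty compact convex subset of a locally convex Hausdorff space into itself has a fixed point.

By Lemma \ref{weights}(i), $\Omega$ belongs to $\mathcal H:=L^2(\R^3\times(0,\infty),t^2e^{-t}dxdt)$. The set $\mathcal B$ is thus a bounded convex subset of a separable Hilbert space. It is closed, because the bounds that define it pass to distributional limits. So $\mathcal B$ is compact and metrizable in the weak topology.

To check continuity, let $R_\nu\rightharpoonup R$ in $\mathcal B$. Since $|R_\nu|\le\eps_1\Omega$, truncation shows that $\iint GR_\nu\to\iint GR$ whenever $G\Omega\in L^1$. By \eqref{defE}, $E_\nu:=\mathcal E[R_\nu]$ converges pointwise to $E:=\mathcal E[R]$. The fields satisfy \eqref{crude} uniformly, so by Gr\"onwall's inequality the characteristics converge. Hence $F_\nu\to F$ pointwise and locally boundedly. By \eqref{tail}, large velocities contribute uniformly little to the moments. Therefore $\mathcal TR_\nu\to\mathcal TR$ pointwise, and then in $\mathcal H$ by dominated convergence.

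So $\mathcal T$ has a fixed point $R$. By Lemma \ref{gauss}, the field $E=\mathcal E[R]$ and the function $f$ in \eqref{deff} give a global $C^1$ solution of \eqref{VP}. We have $E^{osc}=K_2(t)*\rho_0$, which is real and $O(\eps_0w_2)$. Now \eqref{decomp} follows from \eqref{E3} and $w_2\lesssim\ip{t}^{-2}$.
\end{proof}

\begin{proof}[Proof of uniqueness]
Let $\widetilde f$ be another $C^1$ solution on $[0,T]$ with the same data and with field $\widetilde E\in L^\infty([0,T];L^2\cap L^\infty)$. The difference $g:=\widetilde f-f$ solves
\begin{equation}\label{diff}
(\partial_t+v\cdot\nabla_x+\widetilde E\cdot\nabla_v)g=-(\widetilde E-E)\cdot\nabla_v(M_0+f),\qquad g|_{t=0}=0.
\end{equation}
By \eqref{lip}, $\ip{v}^{11/4}|\nabla_v(M_0+f)|\lesssim_T\ip{v}^{-7/4}\in L^2_v$. The $L^2$ energy estimate for \eqref{diff} then gives
\[
\|\ip{v}^{11/4}g(t)\|_{L^2_{x,v}}\le C\int_0^t\|(\widetilde E-E)(s)\|_{L^2}\,ds,
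\]
with $C$ depending on $T$ and $\|\widetilde E\|_{L^\infty}$. No decay of $g$ is needed here: we integrate over the regions $\{|v|\le\Lambda-t\|\widetilde E\|_{L^\infty},\ |x|\le\Lambda^2-\Lambda t\}$, through whose lateral boundary the flux is outgoing, and let $\Lambda\to\infty$.

By the Cauchy--Schwarz inequality, $\|\int\ip{v}|g|\,dv\|_{L^2_x}\lesssim\|\ip{v}^{11/4}g\|_{L^2_{x,v}}$. We may thus integrate \eqref{diff} in $v$, and we get $\partial_t\int g\,dv+\dv\int vg\,dv=0$. Consequently
\[
\|(\widetilde E-E)(t)\|_{L^2}=\Big\|\nabla\Delta^{-1}\dv\int_0^t\!\!\int vg\,dvds\Big\|_{L^2}\lesssim\int_0^t\|\ip{v}^{11/4}g(s)\|_{L^2_{x,v}}\,ds.
\]
Gr\"onwall's inequality gives $g=0$.
\end{proof}

\begin{proof}[Proof of \eqref{scat}]
Let $\gamma(x,v,t):=M_0(v)+f(x+tv,v,t)$. By \eqref{lip}, $|\nabla_{x,v}\gamma|\lesssim1$. Given $t\le t'$, let $(X,V)$ be the characteristic that passes through $(x+t'v,v)$ at time $t'$. Since $M_0+f$ is constant along it,
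\[
\gamma(x,v,t')=\gamma\big(X(t)-tV(t),V(t),t\big).
\]
By Lemma \ref{osc}, $|V(\tau)-v|\lesssim\eps_0\ip{\tau}^{-1-b}$ for $\tau\le t'$. Hence
\[
|X(t)-tV(t)-x|\le t|V(t)-v|+\int_t^{t'}|V(\tau)-v|\,d\tau\lesssim\eps_0\ip{t}^{-b}.
\]
It follows that $\|\gamma(t')-\gamma(t)\|_{L^\infty}\lesssim\eps_0\ip{t}^{-b}$. So $\gamma(t)-M_0$ converges uniformly to a bounded function $f_\infty$, and \eqref{scat} holds because $b\ge1-\delta$.
\end{proof}

\end{document}
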